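\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{claim}{}[theorem]

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\title[A short proof for homocyclic class groups]{A Short Proof of the Characterization Theorem for Krull Monoids with Homocyclic Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
For a Krull monoid with finite class group $G$ and prime divisors in all classes, the system of length sets $\mathcal L(G)$ is conjectured to determine $G$ as soon as $\mathsf D(G)\ge4$. Zhong recently confirmed this for all homocyclic groups $C_n^r$. We give a short proof of his theorem for all $n$ and $r$. It relies on no earlier characterization result and on no structure theorem for minimal distances. The only non-elementary input is Olson's formula for the Davenport constant of a $p$-group.
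\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}
The class group of a Krull monoid governs how its elements factor into atoms. An early instance of this principle is due to Carlitz \cite{Ca60}: in a ring of algebraic integers, the number of irreducible factors of every element is unique precisely when there are at most two ideal classes. The theory that grew from such results is presented in \cite{GHK,GZSurvey}.

The length set of an element records how many atoms its factorizations can have, and the family of all these sets is the system of length sets of the monoid. If a Krull monoid has class group $G$ and prime divisors in all classes, then its system is the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$ \cite[Theorem 3.4.10]{GHK}. The Characterization Problem asks whether $\mathcal L(G)$ determines a finite abelian group $G$ whose Davenport constant $\mathsf D(G)$ is at least four. Neither restriction can be omitted, because $\mathcal L(C_3)=\mathcal L(C_2^2)$ and because $\mathcal L(G)$ is the same for all infinite $G$ \cite{Ka99}.

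Positive answers were given by Schmid for $C_n^2$ \cite{Sc09} and by Geroldinger and Schmid for all groups of rank two \cite{GS19}. After the partial results in \cite{GZ17,ZhDist}, Zhong \cite{Zh18} treated $C_n^r$ when $r\le n-3$, and when $r\ge n-1$ and $n$ is a prime power. In \cite[Theorem 1.1]{Zh26} he completed the homocyclic case.

\begin{theorem}[Zhong]\label{main}
Let $n\ge2$ and $r\ge1$. Every finite abelian group $G$ with $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(C_n^r)$ is isomorphic to $C_n^r$.
\end{theorem}

Our purpose is to give a simpler proof. The proof in \cite{Zh26} quotes from \cite{Zh18} the case $r\le n-3$, a reduction of the case $r\ge n-1$, and several estimates. It also uses the results on minimal distances in \cite{GZ16,ZhDist}. We assume none of these. We keep Zhong's strategy of comparing the refined elasticities $\rho^*(G,d)$, and we compute them by means of two observations.

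The first concerns atoms of large cross number. The gap between cross number and factorization length defines a subadditive function on a finite group of relations. Comparing a relation with its negative bounds this function on relations of small support, and such relations generate the group (Proposition \ref{defect}). This replaces the auxiliary $p$-groups of \cite[Section 3]{Zh26} and the appeal to their cross numbers. The same argument yields what we need about minimal distances.

The second concerns an atom $U$ of cross number less than one. A minimal sequence whose sum is a nonzero element of $\langle\supp(U)\rangle$ can be completed to an atom in several ways, and comparing the completions nearly determines its sum (Lemma \ref{sums}). It follows quickly that, in the two cases we need, $\supp(U)$ splits off unless $G$ contains $C_n^{n-1}$, where $n=\exp(G)$. This replaces the case analysis in \cite[Sections 4 and 5]{Zh26}. Arguments taken over from earlier papers are credited where they occur and are proved in full.

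Section \ref{s2} contains notation and standard facts. Section \ref{s3} bounds cross numbers, and Section \ref{s4} treats atoms of cross number less than one. We compute the refined elasticities in Section \ref{s5} and deduce Theorem \ref{main} in Section \ref{s6}. Section \ref{s7} records two questions.

\section{Background on zero-sum sequences and length sets}\label{s2}
Our notation follows \cite{GHK}. Intervals $[a,b]$ consist of integers, $\mathsf v_p$ is the $p$-adic valuation, and $K_p$ is the $p$-primary component of a finite abelian group $K$. In Sections \ref{s2}--\ref{s5},
\[
 G\cong C_{n_1}\oplus\cdots\oplus C_{n_r},\qquad 1<n_1\mid\cdots\mid n_r=n,
\]
is a nontrivial group of rank $\mathsf r(G)=r$ and exponent $n$, and $d$ is a positive integer.

A sequence over $G_0\subset G$ is an element $S=\prod_{g\in G_0}g^{\mathsf v_g(S)}$ of the free abelian monoid on $G_0$. Its length, support and sum are denoted by $|S|$, $\supp(S)$ and $\sigma(S)$, and its cross number is $\mathsf k(S)=\sum_g\mathsf v_g(S)/\ord(g)$. It is zero-sum free if no nontrivial subsequence has sum zero. The sequences of sum zero form a monoid $\mathcal B(G_0)$, whose atoms are the minimal nontrivial ones. The Davenport constant $\mathsf D(G)$ is the largest length of an atom over $G$.

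For $B\in\mathcal B(G)$, let $\mathsf L(B)$ be the set of all $\ell$ such that $B$ is a product of $\ell$ atoms, and put $\mathcal L(G)=\{\mathsf L(B):B\in\mathcal B(G)\}$. The elasticity of a length set is $\rho(L)=\max L/\min L$, with $\rho(\{0\})=1$, and $\rho(G_0)$ is the supremum of $\rho(\mathsf L(B))$ over $B\in\mathcal B(G_0)$. If $w$ is an additive real function on sequences and $a>0$, then
\begin{equation}\label{weight}
 a\le w(A)\le b\ \text{ for all atoms $A$ over $G_0$}\quad\Longrightarrow\quad\rho(G_0)\le b/a,
\end{equation}
because $a\max\mathsf L(B)\le w(B)\le b\min\mathsf L(B)$.

We call the atoms $g^{\ord(g)}$ \emph{pure}; they have cross number one. The $n$th power of any atom $A$ is a product of pure atoms, so
\begin{equation}\label{power}
 \{n,\,n\mathsf k(A)\}\subset\mathsf L(A^n).
\end{equation}
An atom is \emph{small} if its cross number is less than one. A set over which there is no small atom is an \emph{LCN-set}. Over such a set, $\max\mathsf L(B)\le\mathsf k(B)$ for all $B$.

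We call $G_0$ a \emph{$d$-set} if, for each $B\in\mathcal B(G_0)$, the elements of $\mathsf L(B)$ are congruent modulo $d$. In the usual terminology, $G_0$ is half-factorial or has minimum distance divisible by $d$. Subsets of $d$-sets are $d$-sets. Put
\begin{align*}
 \rho^*(G,d)&=\max\{\rho(G_0):G_0\subset G\text{ is a $d$-set}\},\\
 \mathsf K(G,d)&=\max\{\mathsf k(A):A\text{ is an atom over a $d$-set }G_0\subset G\}.
\end{align*}
These are the invariants of \cite[Definition 3.3]{Zh18}, extended to all $d$.

Let $q(G,d)=n_{r-d}$ if $d<r$, and $q(G,d)=1$ otherwise. For $q=q(G,d)$, the group $C_q^{d+1}$ embeds in $G$, and $\mathsf r(qG)\le d$. Finally, for any positive integer $q$, put
\[
 s(q)=\sum_{p\mid q}\big(1-p^{-\mathsf v_p(q)}\big),
\]
where $p$ runs over primes. The reduced denominator of $s(q)$ is $q$, so $s$ is injective. We have $s(1)=0$, $s(q)=1-1/q$ for prime powers $q$, and $s(q)>1$ in all other cases. In particular, $s(2)=1/2$ and $s(q)>1/2$ for $q>2$.

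\begin{lemma}\label{dav}
\leavevmode
\begin{enumerate}
\item $\rho(G)=\mathsf D(G)/2$.
\item $\mathsf D(G')<\mathsf D(G)$ for every proper subgroup $G'$ of $G$.
\item $\mathsf D(G)\ge1+\sum_{i=1}^r(n_i-1)$, with equality if $G$ is a $p$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For the upper bound, use \eqref{weight} with $w(0)=2$ and $w(g)=1$ for $g\ne0$. For the lower bound, note that $\{2,|A|\}\subset\mathsf L((-A)A)$ for every atom $A$ with $|A|\ge2$.

2. If $gS$ is an atom over $G'$ and $h\in G\setminus G'$, then $h(g-h)S$ is an atom over $G$.

3. For a basis $e_1,\ldots,e_r$ with $\ord(e_i)=n_i$, the sequence $(e_1+\cdots+e_r)\prod_ie_i^{n_i-1}$ is an atom. Equality for $p$-groups is Olson's theorem \cite{Ol69}.
\end{proof}

The next two lemmas are known; see \cite[Proposition 3.5 and Lemmas 3.6, 3.7 and 4.1]{Zh18} and \cite[Proposition 4.1.2]{GHK}.

\begin{lemma}\label{inv}
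Let $G'$ be a nontrivial finite abelian group with $\mathcal L(G')=\mathcal L(G)$. Then $\rho^*(G',d)=\rho^*(G,d)$ for all $d$, and $\mathsf D(G')=\mathsf D(G)$. If one of the two groups embeds in the other, they are isomorphic.
\end{lemma}
\begin{proof}
Since $\rho^*(G,1)=\rho(G)$, Lemma \ref{dav} reduces everything to the first assertion. We show that $\rho^*(G,d)$ is the upper limit of $\rho(L)$ as $\min L\to\infty$, where $L$ runs over the members of $\mathcal L(G)$ that lie in one residue class modulo $d$. This limit is at least $\rho^*(G,d)$, because $\rho(\mathsf L(B^j))\ge\rho(\mathsf L(B))$ for all $B$ and all $j\ge1$.

Conversely, choose $N$ such that over each subset which is not a $d$-set there is a zero-sum sequence with at most $N$ terms and two incongruent factorization lengths. If $\mathsf L(B)$ lies in one residue class, then no such sequence divides $B$. Hence $G_0=\{g:\mathsf v_g(B)\ge N\}$ is a $d$-set. Delete from a shortest factorization of $B$ all atoms with a term outside $G_0$. This removes at most $c=N|G|\mathsf D(G)$ terms and leaves $B'\in\mathcal B(G_0)$ with $\min\mathsf L(B')\le\min\mathsf L(B)$. The removed terms lie in at most $c$ atoms of a longest factorization of $B$, so
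\[
 \max\mathsf L(B)\le\max\mathsf L(B')+c\le\rho^*(G,d)\min\mathsf L(B)+c.\qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
\leavevmode
\begin{enumerate}
\item If $d\le n-2$ and $C_n^{n-d-1}$ embeds in $G$, then $\rho^*(G,d)\ge n/(n-d)$.
\item For $q=q(G,d)$, we have $\rho^*(G,d)\ge\mathsf K(G,d)\ge1+d\,s(q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $t=n-d$, take independent elements $g_1,\ldots,g_{t-1}$ of order $n$, and let $g_t=-g_1-\cdots-g_{t-1}$. The atoms over $\{g_1,\ldots,g_t\}$ are $U=g_1\cdots g_t$ and the $g_i^n$. Two factorizations of a sequence differ by repeated use of $U^n=g_1^n\cdots g_t^n$. So this is a $d$-set, and its elasticity is at least $n/t$.

2. The first inequality follows from \eqref{power}. For the second we may assume $q>1$. For primes $p\mid q$, put $q_p=p^{\mathsf v_p(q)}$. Choose independent elements $e_0$ of order $q$ and $e_{p,i}$ of order $q_p$, where $p\mid q$ and $i\in[1,d]$. Let $g$ be their sum, and let $G_0$ consist of these elements and $g$. Every $B\in\mathcal B(G_0)$ satisfies $q\mid\mathsf v_g(B)+\mathsf v_{e_0}(B)$. Hence the atoms over $G_0$ are the $e_{p,i}^{q_p}$ and
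\[
 W_a=g^ae_0^{q-a}\prod_{p,i}e_{p,i}^{b_p(a)}\qquad(a\in[0,q]),
\]
where $b_p(a)$ is the least nonnegative residue of $-a$ modulo $q_p$. Any two factorizations of $B$ contain the same total number of atoms $W_a$. For fixed $p$, their numbers of atoms $e_{p,i}^{q_p}$ differ by an amount independent of $i\in[1,d]$. Thus $G_0$ is a $d$-set, and $\mathsf k(W_1)=1+d\,s(q)$.
\end{proof}

\section{Cross numbers for large minimal distances}\label{s3}
In this section we assume $n\le2d+1$ and fix a $d$-set $G_0\subset G$. We show that the lower bound for $\mathsf K(G,d)$ in Lemma \ref{lower} is sharp in two ranges.

\begin{theorem}\label{cross}
Let $n\le2d+1$ and $q=q(G,d)$. Suppose that $r\le d$, or that $r<2d$ and $n\le d+3$. Then
\[
 \mathsf K(G,d)=1+d\,s(q).
\]
\end{theorem}

For $r\le d$ this amounts to \cite[Proposition 3.7]{ZhDist}, and for $d=r-1\ge2$ it is \cite[Theorem 3.1]{Zh26}. We begin with a description of the small atoms; compare \cite[Lemma 2.6]{Zh18} and \cite[Theorem 3.2]{Sc09}.

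\begin{lemma}\label{small}
Put $t=n-d$.
\begin{enumerate}
\item If $U$ is a small atom over $G_0$, then $t\ge2$ and $U=g_1\cdots g_t$ with distinct elements $g_i$ of order $n$.
\item If $A$ is an atom over $G_0$ with $\mathsf k(A)>1$, then $\supp(A)$ is an LCN-set with at least $d+2$ elements.
\item For $U$ as in Item 1, the only atoms over $\supp(U)$ are $U,g_1^n,\ldots,g_t^n$. In particular, $\langle\supp(U)\rangle\cong C_n^{t-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $n\mathsf k(U)\ge|U|\ge2$. By \eqref{power}, $n-n\mathsf k(U)$ is a positive multiple of $d$, and it is at most $n-2<2d$. So $t\ge2$ and every small atom has cross number $t/n$. A factorization of $U^{d+1}$ therefore has between $2$ and $d+1$ factors. By the congruence modulo $d$ it has exactly $d+1$ factors, and these must all be small. Thus no pure atom divides $U^{d+1}$. For $g\in\supp(U)$, this gives $\mathsf v_g(U)/\ord(g)<1/(d+1)<2/n$, so $\mathsf v_g(U)=1$ and $\ord(g)=n$.

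2. By Item 1, a small atom over $\supp(A)$ would divide $A$. Hence $\supp(A)$ is an LCN-set. The atom $A$ properly divides $P=\prod_{g\in\supp(A)}g^{\ord(g)}$. A factorization of $P$ that contains $A$ has a length $\ell$ with $2\le\ell<\mathsf k(P)=|\supp(A)|$, and $\ell\equiv|\supp(A)|\pmod d$.

3. Since $t\le d+1$, Items 1 and 2 show that every atom $V\ne U$ over $\supp(U)$ has cross number one. Let $a=\mathsf v_{g_i}(V)$ be the largest multiplicity in such an atom. Then $U^a=VW$ with $g_i\nmid W$, so $U^a$ is a product of $at/n$ atoms of cross number one. Hence $d$ divides $a-at/n=ad/n$. Thus $n\mid a$ and $V=g_i^n$.
\end{proof}

Case (a) of the next lemma is \cite[Lemma 3.2]{Zh26}, and we use a condensed form of the argument given there. Counting similar to that in case (b) appears in \cite[Section 3]{ZhDist}.

\begin{lemma}\label{pure}
Let $A$ be an atom over $G_0$ with $\mathsf k(A)>1$. Suppose that
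\begin{enumerate}
\item[(a)] $n\le d+3$, or
\item[(b)] every atom over a proper subset of $\supp(A)$ has cross number one.
\end{enumerate}
Then $\max\mathsf L(AP)=1+\mathsf k(P)$ for every product $P$ of pure atoms over $\supp(A)$.
\end{lemma}
\begin{proof}
The set $\supp(A)$ is an LCN-set, and $1+\mathsf k(P)\in\mathsf L(AP)$. Take a counterexample with $\mathsf k(P)$ minimal. Then $P$ is nontrivial, and $AP=A_1\cdots A_\ell$ with atoms $A_i$ and $\ell\ge\mathsf k(P)+1+d$.

Suppose that $g\in\supp(P)$ and $\prod_{i\in I}A_i=g^{\ord(g)}Q$ for some $I\subset[1,\ell]$. Cancelling $g^{\ord(g)}$ and using minimality, we get $\max\mathsf L(Q)+\ell-|I|\le\mathsf k(P)$. In particular, $|I|\ge2$, so $Q$ is nontrivial and
\begin{equation}\label{cover}
 |I|\ge\max\mathsf L(Q)+d+1\ge d+2.
\end{equation}

(a) No $A_i$ equals $A$, since $\max\mathsf L(P)\le\mathsf k(P)<\ell-1$. So each $A_i$ contains some element $h_i$ more often than $A$ does. Then $h_i\in\supp(P)\subset\supp(A)$ and $h_i^2\mid A_i$. As $\ell>|\supp(P)|$, two of the $h_i$ are the same element $g$. The two corresponding atoms contain at least four copies of $g$. Hence $g^{\ord(g)}$ divides a product of at most $\max\{2,\ord(g)-2\}\le d+1$ of the $A_i$, contrary to \eqref{cover}.

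(b) Take any $g\in\supp(P)$ and an inclusion-minimal $I$ as above. If $g^2\mid A_i$ for all $i\in I$, then $2(|I|-1)<\ord(g)\le2d+1$, contrary to \eqref{cover}. So $\mathsf v_g(A_i)=1$ for some $i\in I$, and minimality gives $g\nmid Q$. By (b), $\max\mathsf L(Q)=\mathsf k(Q)\ge|I|-1$, which again contradicts \eqref{cover}.
\end{proof}

The following proposition is the main step. Its proof does not use the bound on $n$. The residue homomorphism $\chi$ and the passage to primary components have counterparts in \cite[Propositions 3.3 and 3.4]{Zh26}, and the bound on the order of $\chi$ corresponds to \cite[Lemma 3.7]{Zh18}.

\begin{proposition}\label{defect}
Let $r<2d$ and $q=q(G,d)$, and suppose that $G_0$ is a nonempty LCN-set. For every $B\in\mathcal B(G_0)$ there is a product $P$ of pure atoms over $G_0$ such that
\[
 \mathsf k(BP)-\max\mathsf L(BP)\le d\,s(q).
\]
\end{proposition}
\begin{proof}
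Consider the finite group of relations
\[
 \Gamma=\Big\{x=(x_g)_{g\in G_0}\in\prod_{g\in G_0}\langle g\rangle:\ \sum_{g\in G_0}x_g=0\Big\},
\]
and write $\supp(x)=\{g:x_g\ne0\}$. For $S\in\mathcal B(G_0)$, put $[S]=(\mathsf v_g(S)g)_{g\in G_0}\in\Gamma$. Each $x\in\Gamma$ equals $[S_x]$ for a unique $S_x$ divisible by no pure atom. The sequences $S$ with $[S]=x$ are the $S_xP$, where $P$ is a product of pure atoms. The numbers
\[
 \frac{\mathsf k(S)-\ell}{d},\qquad\text{where $[S]=x$ and $\ell\in\mathsf L(S)$,}
\]
are nonnegative. They are congruent modulo $\mathbb Z$, because $G_0$ is a $d$-set and $\mathsf k(P)+\mathsf L(S_x)\subset\mathsf L(S_xP)$. Let $f(x)$ be the least of them.

If $[S]=[B]$, then $BP=SP'$ for suitable products $P,P'$ of pure atoms, and $\mathsf k(BP)-\max\mathsf L(BP)\le\mathsf k(S)-\max\mathsf L(S)$. It therefore suffices to show that $f(x)\le s(q)$ for all $x\in\Gamma$.

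Clearly $f(0)=0$, and multiplying factorizations shows that
\[
 f(x)+f(y)-f(x+y)\ \text{ is a nonnegative integer for all }x,y\in\Gamma.
\]
Thus $\chi(x)=f(x)+\mathbb Z$ defines a homomorphism $\chi\colon\Gamma\to\mathbb Q/\mathbb Z$. Moreover, $\Gamma_0=f^{-1}(0)$ is closed under addition and hence is a subgroup.

\begin{claim}\label{c1}
If $|\supp(x)|\le d+1$, then $f(x)=0$. If $|\supp(x)|\le2d+1$, then $f(x)<1$.
\end{claim}

Indeed, for $x\ne0$, the sequences $S_x$ and $S_{-x}$ are nontrivial and have product $\prod_{g\in\supp(x)}g^{\ord(g)}$. Hence
\[
 f(x)+f(-x)\le\frac{|\supp(x)|-2}{d}.
\]
The left side is an integer, so it is zero in the first case and at most one in the second. In the second case, $f(x)=1$ would give $-x\in\Gamma_0$ and $x\notin\Gamma_0$, which is impossible. This proves \ref{c1}.

Fix a prime $p$. For $E\subset G_0$, put $\Gamma_p(E)=\{x\in\Gamma_p:\supp(x)\subset E\}$.

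\begin{claim}\label{c2}
For every positive integer $m$ there is a set $E\subset G_0$ such that $|E|\le\mathsf r(mG)$ and $m\Gamma_p\subset\sum_{g\in G_0}\Gamma_p(E\cup\{g\})$.
\end{claim}

Indeed, the cyclic groups $Z_g=m\langle g\rangle_p$ generate a $p$-subgroup $K$ of $mG$. Selecting a basis of $K/pK$ among the images of their generators, we find $E$ with $|E|=\mathsf r(K)\le\mathsf r(mG)$ and $K=\sum_{e\in E}Z_e$. Let $x\in m\Gamma_p$. For each $g\notin E$ we have $x_g\in Z_g\subset K$, so some element of $\Gamma_p(E\cup\{g\})$ has $g$-coordinate $x_g$. Subtracting all these elements from $x$ leaves an element of $\Gamma_p(E)$. This proves \ref{c2}.

Now let $x\in\Gamma_p$. We first apply \ref{c2} with $m=q$. Since $\mathsf r(qG)\le d$, \ref{c1} gives $qx\in\Gamma_0$. So the order of $\chi(x)$ is a power of $p$ that divides $q$, and
\begin{equation}\label{den}
 p^{\mathsf v_p(q)}f(x)\in\mathbb Z.
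\end{equation}

Next we apply \ref{c2} with $m=1$ and write $x=\sum_gy^{(g)}$, where $y^{(g)}\in\Gamma_p(E\cup\{g\})$ and $|E|\le r\le2d-1$. The finite $p$-subgroups of $\mathbb Q/\mathbb Z$ form a chain, so we can choose $h\in G_0$ such that $\chi(\Gamma_p(E\cup\{h\}))$ contains every $\chi(y^{(g)})$. Take $z^{(g)}\in\Gamma_p(E\cup\{h\})$ with $\chi(z^{(g)})=\chi(y^{(g)})$. The relation $y^{(g)}-z^{(g)}$ is supported on at most $2d+1$ elements, and its value under $f$ is an integer. By \ref{c1}, this value is zero. Subadditivity and \ref{c1} now give
\[
 f(x)\le f\Big(\sum_gz^{(g)}\Big)<1.
\]
Together with \eqref{den}, this shows that $f\le1-p^{-\mathsf v_p(q)}$ on $\Gamma_p$. Every element of $\Gamma$ is the sum of its primary components, so $f\le s(q)$ on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
By Lemma \ref{lower}.2, only the upper bound is at issue. Suppose that some atom $A$ over a $d$-set has $\mathsf k(A)>1+d\,s(q)$, and choose it with minimal support. By Lemma \ref{small}.2, $\supp(A)$ is an LCN-set. If $r\le d$, then $s(q)=0$, and condition (b) of Lemma \ref{pure} holds by minimality. Otherwise condition (a) holds. In both cases $r<2d$. Proposition \ref{defect}, applied to $\supp(A)$, and Lemma \ref{pure} give a product $P$ of pure atoms with
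\[
 \mathsf k(A)-1=\mathsf k(AP)-\max\mathsf L(AP)\le d\,s(q),
\]
a contradiction.
\end{proof}

\section{Subsets with minimum distance \texorpdfstring{$\exp(G)-2$ or $\exp(G)-3$}{exp(G)-2 or exp(G)-3}}\label{s4}
In this section $n=d+t$, where $t\in\{2,3\}$ and $d\ge t$. Let $G_0\subset G$ be a $d$-set, and let $U=g_1\cdots g_t$ be a small atom over $G_0$. Put
\[
 M=\langle g_1,\ldots,g_t\rangle\cong C_n^{t-1}\qquad\text{and}\qquad G_1=G_0\setminus\supp(U).
\]
By Lemma \ref{small}.3, a sequence $\prod_ig_i^{a_i}$ is zero-sum free if and only if $\min_ia_i=0$ and $\max_ia_i<n$. Every element of $M$ is the sum of such a sequence.

A \emph{link} is a sequence $T$ over $G_1$ such that $\sigma(T)\in M\setminus\{0\}$ and no proper nontrivial subsequence of $T$ has its sum in $M$. We use two facts about links.
\begin{enumerate}
\item[(L1)] A zero-sum free sequence over $G_1$ with sum in $M$ is a product of links.
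\item[(L2)] If $T$ is a link and $S$ is a zero-sum free sequence over $\supp(U)$ with $\sigma(TS)=0$, then $TS$ is an atom.
\end{enumerate}
For (L1), split off minimal nontrivial subsequences with sum in $M$ one at a time. For (L2), note that in a factorization of $TS$ one factor contains all of $T$, so any other factor would divide $S$.

\begin{lemma}\label{sums}
Let $T$ be a link. Then either $\sigma(T)\in\supp(U)$, or $t=3$ and, after renumbering the $g_i$, we have $\sigma(T)=2g_1+bg_2$ with $b\in\{1,2\}$.
\end{lemma}
\begin{proof}
After renumbering, $-\sigma(T)=\sum_ia_ig_i$ with $0=a_1\le\cdots\le a_t<n$ and $a_t>0$. Whenever $a_j>a_{j-1}$, we have
\[
 \Big(T\prod_ig_i^{a_i}\Big)\,g_1^n\cdots g_{j-1}^n
 =U^{a_j}\Big(T\prod_{i<j}g_i^{n+a_i-a_j}\prod_{i\ge j}g_i^{a_i-a_j}\Big).
\]
Both sequences in parentheses are atoms by (L2), so $a_j\equiv j-1\pmod d$.

If $t=2$, then $a_2\in\{1,n-1\}$ and $\sigma(T)\in\{g_1,g_2\}$. If $t=3$, the possibilities are
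\[
\begin{array}{c|ccccccc}
 a_2&0&0&1&1&1&n-2&n-2\\
 a_3&2&n-1&1&2&n-1&n-2&n-1\\ \hline
 \sigma(T)&-2g_3&g_3&g_1&g_1-g_3&g_3-g_2&-2g_1&g_2-g_1
\end{array}
\]
The assertion follows because $-2g_3=2g_1+2g_2$ and $g_1-g_3=2g_1+g_2$.
\end{proof}

As in \cite[Section 4]{Zh26}, we consider subsets $E\subset G_1$ that are inclusion-minimal with $\langle E\rangle\cap M\ne0$. We call them \emph{critical}. The support of any link contains a critical set. If $E$ is critical, then links over $E$ exist by (L1), and each of them has support $E$.

\begin{lemma}\label{critical}
A critical set $E$ consists of at least $d+1$ independent elements of order $n$. If a link exists, then $C_n^{n-1}$ embeds in $G$.
\end{lemma}
\begin{proof}
Let $T$ be a shortest link over $E$. We first show that $\sigma(T)\in\supp(U)$. Otherwise $d\ge t=3$, and we may assume $\sigma(T)=2g_1+bg_2$ with $b\in\{1,2\}$. By (L2),
\[
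 A_1=Tg_1^{n-2}g_2^{n-b}\qquad\text{and}\qquad A_2=Tg_2^{2-b}g_3^2
\]
are atoms. Write $T^2=ZT'$ with $\sigma(Z)=0$ and $T'$ zero-sum free, and let $z\in\mathsf L(Z)$. Then
\[
 A_1^2=g_1^n\,g_2^n\,Z\,(T'S_1)\qquad\text{and}\qquad A_2^2=Z\,(T'S_2),
\]
where $S_1=g_1^{n-4}g_2^{n-2b}$ and $S_2=g_2^{4-2b}g_3^4$ are nontrivial and zero-sum free, since $n\ge6$. By (L1), each atom dividing $T'S_i$ contains a link, and hence at least $|T|$ terms of $T'$. If $Z$ is trivial, then $T'S_1$ is a product of one or two atoms, so $3$ or $4$ belongs to $\mathsf L(A_1^2)$. If $Z$ is nontrivial, then $|T'|<2|T|$, so both $T'S_i$ are atoms and $z+3\equiv2\equiv z+1\pmod d$. Either way $d\le2$, a contradiction.

Thus $g=\sigma(T)\in\supp(U)$. Let $e\in E$. If $je\in\langle E\setminus\{e\}\rangle$, then $jg\in\langle E\setminus\{e\}\rangle\cap M=0$, so $n\mid j$. Hence the elements of $E$ are independent and have order $n$. Since $g\notin E$, we have $|T|\ge2$, so the atom $Tg^{n-1}$ has cross number greater than one. Lemma \ref{small}.2 gives $|E|\ge d+1$. Finally,
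\[
 \langle E\setminus\{e\}\rangle\oplus M\cong C_n^{|E|+t-2}\qquad\text{and}\qquad|E|+t-2\ge n-1.\qedhere
\]
\end{proof}

For $t=2$ we need the precise form of the links; compare \cite[Lemma 5.3]{Zh26}.

\begin{lemma}\label{two}
Let $t=2$. Every link $T$ is a product of distinct independent elements of order $n$, none of which occurs in a small atom over $G_0$. Moreover, $|T|\equiv1\pmod d$.
\end{lemma}
\begin{proof}
Write $U=g(-g)$. By Lemma \ref{sums}, all links have sum $\pm g$. Let $E$ be critical. By Lemma \ref{critical}, for each $j\in[1,n-1]$ there is exactly one zero-sum free sequence $T_j$ over $E$ with sum $jg$. Putting $k_e=\mathsf v_e(T_1)$, we have $\mathsf v_e(T_j)\equiv jk_e\pmod n$. All $T_j$ have support $E$, so each $k_e$ is a unit modulo $n$.

If $jk_e\equiv1\pmod n$, then $T_j$ contains $e$ only once, so it is a link by (L1). Hence $j\equiv\pm1\pmod n$ and $k_e\in\{1,n-1\}$. If $k_e=1$ and $k_{e'}=n-1$, then $\mathsf v_e(T_j)+\mathsf v_{e'}(T_j)=n$ for all $j$. In that case $T_2$ would be a link by (L1), although $2g\ne\pm g$ because $n\ge4$. So all $k_e$ are equal, and
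\begin{equation}\label{sumE}
 \sum_{e\in E}e=\pm g\qquad\text{for every critical set }E.
\end{equation}

Now let $T$ be a link and let $E\subset\supp(T)$ be critical. By \eqref{sumE}, $T=\prod_{e\in E}e$. Applying \eqref{power} to the atom $(-\sigma(T))T$ gives $|T|+1\equiv n\equiv2\pmod d$. If some $e\in E$ occurred in a small atom, then $-e\in G_1\setminus E$, and replacing $e$ by $-e$ would give a second critical set. Then \eqref{sumE} would yield $0\ne2e\in M$. This is impossible because $E$ is critical and $|E|\ge2$.
\end{proof}

\section{Elasticities for large minimal distances}\label{s5}
We now compute $\rho^*(G,d)$. The first proposition is essentially known; see \cite[Proposition 3.8]{Zh18} and \cite[Theorem 1.1]{GZ16}.

\begin{proposition}\label{low}
\leavevmode
\begin{enumerate}
\item Let $r\le d$ and $n\le2d+1$. If $d\le n-2$ and $C_n^{n-d-1}$ embeds in $G$, then $\rho^*(G,d)=n/(n-d)$. Otherwise $\rho^*(G,d)=1$.
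\item If $|G|\ge3$, then the largest $d$ with $\rho^*(G,d)>1$ is $\max\{n-2,r-1\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. By Theorem \ref{cross}, every atom over a $d$-set has cross number at most one. By Lemma \ref{small}, a small atom has cross number $(n-d)/n$, and it can exist only if $d\le n-2$ and $C_n^{n-d-1}$ embeds in $G$. Now use \eqref{weight} with $w=\mathsf k$, together with Lemma \ref{lower}.1.

2. Lemma \ref{lower} gives $\rho^*(G,d)>1$ for $d=\max\{n-2,r-1\}$, and Item 1 gives $\rho^*(G,d)=1$ for all larger $d$.
\end{proof}

\begin{proposition}\label{high}
Let $d<r<2d$, $n\le d+3$ and $q=q(G,d)$. If $n=d+3$, assume in addition that $d\ge3$ and that $C_n^{n-1}$ does not embed in $G$. Then
\[
 \rho^*(G,d)=1+d\,s(q),
\]
unless $q=n=d+2$ is a prime power. In this exceptional case, $1+d\,s(q)\le\rho^*(G,d)\le1+d$.
\end{proposition}
\begin{proof}
The lower bound is Lemma \ref{lower}.2. Since $d<r<2d$, we have $d\ge2$, so $n\le2d+1$ and Theorem \ref{cross} applies. Let $G_0$ be a $d$-set. If it is an LCN-set, then $\rho(G_0)\le1+d\,s(q)$ by \eqref{weight}.

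Otherwise $t=n-d\in\{2,3\}$ and $d\ge t$, as in Section \ref{s4}. Let $X$ be the union of the supports of the small atoms over $G_0$. Define an additive function $w$ by
\[
 w(g)=1/t\quad\text{for }g\in X,\qquad w(g)=1/\ord(g)\quad\text{for }g\in G_0\setminus X.
\]
Then $w\ge\mathsf k$, and small atoms have weight one. So $w(A)\ge1$ for every atom $A$ over $G_0$, and we need an upper bound for $w(A)$.

If $A$ has no term in $X$, then $w(A)=\mathsf k(A)\le1+d\,s(q)$. If $\supp(A)$ lies in the support of a small atom, then $w(A)\le n/t\le1+d/2\le1+d\,s(q)$ by Lemma \ref{small}.3.

In the remaining case, $A$ has terms both inside and outside the support of some small atom $U$. By (L1), $A=ST_1\cdots T_b$ with a sequence $S$ over $\supp(U)$ and $b\ge1$ links $T_i$. By Lemma \ref{critical}, $C_n^{n-1}$ embeds in $G$. Our hypotheses then force $t=2$ and $q=n=d+2$. By Lemma \ref{two}, $|T_i|\le r<2d$ and $|T_i|\equiv1\pmod d$, and hence
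\[
 w(T_i)=|T_i|/n\le(d+1)/n.
\]
Each term of $S$ has weight $1/2\le(d+1)/n$. The sequence $S\sigma(T_1)\cdots\sigma(T_b)$ is an atom over $\supp(U)$, so $|S|+b\le n$. Therefore $w(A)\le d+1$.

By \eqref{weight}, we obtain $\rho(G_0)\le1+d\max\{s(q),1\}$ if $q=n=d+2$, and $\rho(G_0)\le1+d\,s(q)$ otherwise. It remains to recall that $s(q)>1$ if $q$ is not a prime power.
\end{proof}

\section{Proof of the characterization theorem}\label{s6}
The division into cases is that of \cite[Section 6]{Zh26}, and Case 3 follows the outline given there.

\begin{proof}[Proof of Theorem \ref{main}]
Put $H=C_n^r$ and write
\[
 G\cong C_{m_1}\oplus\cdots\oplus C_{m_R},\qquad1<m_1\mid\cdots\mid m_R=m.
\]
By Lemma \ref{inv}, $\mathsf D(H)=\mathsf D(G)\ge4$ and $\rho^*(H,d)=\rho^*(G,d)$ for all $d$, and it suffices to embed one group in the other. Proposition \ref{low}.2 gives
\begin{equation}\label{max}
 \max\{m-2,R-1\}=\max\{n-2,r-1\}.
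\end{equation}

\smallskip\noindent\textbf{Case 1: $r\le n-3$.}
Suppose first that $n\ge5$, and put $d=\max\{r,\lfloor n/2\rfloor\}\le n-3$. By Proposition \ref{low}.1,
\[
 \rho^*(G,d)=\rho^*(H,d)\le\frac n{n-d}<1+\frac d2.
\]
Hence $R\le d$ by Lemma \ref{lower}.2, and $m=n$ by \eqref{max}. If $d=r$, then $G$ embeds in $H$. Otherwise $r<\lfloor n/2\rfloor$, so $d'=n-r-1\ge d$. Lemma \ref{lower}.1 gives $\rho^*(G,d')=\rho^*(H,d')>1$, and Proposition \ref{low}.1 shows that $H$ embeds in $G$.

If $n=4$, then $H=C_4$. By \eqref{max} and $\mathsf D(G)=4$, either $m=4$ and we are done, or $G\cong C_2^3$. In the latter case, take a subgroup of order two, and let $X_1,X_2,X_3$ be the two-term sequences formed by its three nonzero cosets. The product $(X_1X_2)(X_1X_3)(X_2X_3)$ of three atoms is also a product of six pure atoms. So $\{3,6\}\subset\mathsf L(B)$ for some $B\in\mathcal B(C_4)$. We have $0\nmid B$, since $\rho(C_4)=2<5/2$. Thus $B$ is a product of three atoms of length four, and also of six atoms of length two. For a generator $g$ of $C_4$, the atoms of length four are $g^4$ and $(-g)^4$. Hence $4\mid\mathsf v_g(B)$ and $B=g^6(-g)^6$, a contradiction.

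\smallskip\noindent\textbf{Case 2: $r\ge n-1$.}
Since $\mathsf D(H)\ge4$, we have $r\ge2$. Put $d=r-1$. By \eqref{max}, $R\le r$ and $m\le d+2$.

If $R<r$, then $m=d+2$, and Proposition \ref{low}.1 gives $\rho^*(H,d)=\rho^*(G,d)=1+d/2$. Thus $n=2$ by Lemma \ref{lower}.2, and $\mathsf D(G)=\mathsf D(C_2^r)=r+1=m$. By Lemma \ref{dav}, $G\cong C_m$ with $m\ge4$. Case 1 now applies with the roles of $G$ and $H$ interchanged.

Let $R=r$. If $r=2$, then both groups have rank two, exponent at most three and Davenport constant at least four, so both are isomorphic to $C_3^2$. If $r\ge3$, then Proposition \ref{high} applies to both groups, with $q(G,d)=m_1$ and $q(H,d)=n$. Suppose that these two numbers differ, and call them $q<q'$. As $q<d+2$, the common value of $\rho^*(G,d)$ and $\rho^*(H,d)$ is $1+d\,s(q)$. Since $s$ is injective, the group belonging to $q'$ must be exceptional, so
\[
 1-1/q'=s(q')\le s(q)\le1.
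\]
The last inequality shows that $q$ is a prime power, and the preceding one then gives $q\ge q'$, a contradiction. Thus $m_1=n$, and $H$ embeds in $G$.

\smallskip\noindent\textbf{Case 3: $r=n-2$.}
Since $\mathsf D(H)\ge4$, we have $n\ge4$. By \eqref{max}, $m\le n$ and $R\le n-1$. If $R\le n-2$, then $m=n$ and $G$ embeds in $H$. So let $R=n-1$. Lemma \ref{lower}.2 and Proposition \ref{low}.1 give
\[
 1+(n-2)s(m_1)\le\rho^*(G,n-2)=\rho^*(H,n-2)=n/2,
\]
and therefore $m_1=2$.

We claim that $G$ is not a $2$-group. Suppose that it is, and apply Lemma \ref{dav}.3. If $m<n$, then
\[
 \mathsf D(G)\le2+(n-2)^2<1+(n-2)(n-1)\le\mathsf D(H).
\]
If $m=n$, then $H$ is a $2$-group as well, and $\mathsf D(H)=1+(n-2)(n-1)$ is odd, whereas $\mathsf D(G)=1+\sum_{i=1}^{n-1}(m_i-1)$ is even. Both conclusions contradict $\mathsf D(G)=\mathsf D(H)$.

Hence $m$ is not a prime power, and $n\ge m\ge6$. Put $d=n-3\ge3$. The ranks $d+1$ of $H$ and $d+2$ of $G$ lie strictly between $d$ and $2d$. Both exponents are at most $d+3$, and both groups have fewer than $n^{n-1}$ elements. So Proposition \ref{high} applies to both. Neither group is exceptional, since $\exp(H)=d+3$ and $\exp(G)$ is not a prime power. Consequently,
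\[
 1+d\,s(m_2)=\rho^*(G,d)=\rho^*(H,d)=1+d\,s(n).
\]
Thus $m_2=n$, and $H$ embeds in $G$.
\end{proof}

\section{Concluding remarks and further problems}\label{s7}
The proof leaves two natural questions open.

\medskip\noindent\textbf{1. Cross numbers at smaller distances.}
The second problem in \cite[Section 7]{Zh26} asks, among other things, for $\mathsf K(G,d)$ when $d<\mathsf r(G)-1$. Theorem \ref{cross} answers this if $d>\mathsf r(G)/2$ and $d\ge\exp(G)-3$. Some condition on the rank is needed: an atom of length $2d+2$ over $C_2^{2d+1}$ is supported on a $d$-set and has cross number $d+1>1+d\,s(2)$. The condition $d\ge\exp(G)-3$ enters only through Lemma \ref{pure}. Can it be weakened to $2d+1\ge\exp(G)$?

\medskip\noindent\textbf{2. Longer small atoms.}
Put $n=\exp(G)$. The congruences in the proof of Lemma \ref{sums} hold for small atoms of any length $t=n-d\le d$, but we have used them only for $t\le3$. Does the existence of a link force $C_n^{n-1}$ to embed in $G$ for every such $t$?

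\end{document}
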